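\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\da}{d_{\textnormal{a}}}
\newcommand{\ds}{d_{\textnormal{s}}}
\newcommand{\Ma}{M^{\textnormal{a}}}
\newcommand{\Ms}{M^{\textnormal{s}}}
\newcommand{\x}{\bs{x}}
\newcommand{\y}{\bs{y}}
\newcommand{\z}{\bs{z}}
\newcommand{\e}{\bs{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{Runlength-Limited Shift-Correcting Codes:\\ Beyond the Lattice Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest $(d,k)$-constrained codes of length $n$ that correct a fixed number $t$ of bit-shifts are known to contain a fraction $\Theta(n^{-t})$ of all constrained sequences. We improve Kova\v{c}evi\'c's lower bounds on the implied constant. For a class of constraints that includes $(1,3)$ and every $(0,k)$ with $k$ finite, the improvement is exponential in $t$. For symmetric shifts and arbitrary $d,k$, a loss of $2t+1$ is reduced to $t+1$. For one and two asymmetric shifts, the new bounds are the best obtainable by averaging over a partition of the space into codes. We then show that, for a single shift, this barrier can be crossed by a constant factor under every $(d,k)$ constraint, including the trivial one. The codes that do so are nonlinear: symbols that are unable to move lend their check values to other symbols.
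\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ bit-shift} occurs when a pulse is detected in a slot adjacent to the one in which it was written. Such errors are typical of magnetic and optical recording, where the stored sequences also obey runlength constraints \cite{immink, shamai}. Kova\v{c}evi\'c \cite{kovacevic} determined, up to a constant factor, the size of optimal constrained codes correcting a fixed number of shifts. His lower bounds come from lattices and his upper bounds from a packing argument. The two differ even for one shift and no constraint, and it is natural to ask whether the lattice codes are asymptotically optimal. We show that for a single shift they never are, and we improve the lower bounds for multiple shifts as well.

\subsection{The Channel Model}

We use the model of \cite{kovacevic}. Let $0\le d<k\le\infty$. The input space $\bs{S}_{d,k}(n)$ consists of the length-$n$ concatenations of blocks $0^j1$, $d\le j\le k$. Its cardinality is $S_{d,k}(n)$, and $\bs{S}_{d,k}(n,W)$ is its subset of strings of Hamming weight $W$. The channel moves $1$'s to the left or right and preserves their number.

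For integer vectors of equal dimension put
\begin{equation*}
\da(\y,\y')\defeq\max\Big\{\sum_i (y_i-y'_i)^+,\ \sum_i (y'_i-y_i)^+\Big\}
\end{equation*}
and $\ds(\y,\y')\defeq\sum_i|y_i-y'_i|$. The distance between two strings of equal weight is the distance between the vectors listing the positions of their $1$'s. Strings of different weights are at infinite distance.

A code corrects $t_1$ right-shifts and $t_2$ left-shifts if and only if its minimum $\da$-distance exceeds $t=t_1+t_2$. It corrects $t$ shifts of arbitrary directions if and only if its minimum $\ds$-distance exceeds $2t$ \cite[Props.~5 and~9]{kovacevic}. The largest sizes of such codes in $\bs{S}_{d,k}(n)$ are denoted by $\Ma_{d,k}(n;t)$ and $\Ms_{d,k}(n;t)$, respectively.

\subsection{Main Results}

Let $\rho\in(0,1)$ solve $\sum_{i=d+1}^{k+1}\rho^i=1$, and put
\begin{equation*}
w^*\defeq\Big(\sum_{i=d+1}^{k+1}i\rho^i\Big)^{-1},\qquad p\defeq(1-\rho^{d+1})(1-\rho^{k+1}),
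\end{equation*}
with $\rho^\infty=0$. The main results of \cite[Thms~7 and~11]{kovacevic} are
\begin{subequations}\label{eq:old}
\begin{align}
1&\lesssim\Ma_{d,k}(n;t)\,\frac{(w^*n)^t}{S_{d,k}(n)}\lesssim\frac{\lceil t/2\rceil!\,\lfloor t/2\rfloor!}{p^t},\\
c(t)&\lesssim\Ms_{d,k}(n;t)\,\frac{(w^*n)^t}{S_{d,k}(n)}\lesssim\frac{t!}{(2p)^t},
\end{align}
\end{subequations}
where $c(1)=\frac12$, $c(2)=\frac14$, and $c(t)=\frac1{2t+1}$ for $t\ge3$. The lattice packings of Lee spheres later found by Xiao and Zhou \cite{xiao} correspond to $c(2)=\frac13$. Related models have received considerable attention,\footnote{See \cite{levenshtein} for early single-shift codes, \cite{wang, ye} for shifts combined with deletions, and \cite{kkg} for $q$-ary transpositions. In the unconstrained case, shift-correcting codes can also be obtained from codes in the Hamming metric \cite{kkg}. For $t=2,3$ and lengths near those of the Preparata and Goethals codes, this gives better constants than \eqref{eq:old} or \eqref{eq:news}. The bounds considered here hold along all lengths.} but we know of no other improvement of \eqref{eq:old}.

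Define
\begin{equation}\label{eq:omega}
\omega\defeq\min\{w^*,\ 1-(d+1)w^*\}.
\end{equation}
We prove in Theorems~\ref{thm:lattice} and~\ref{thm:sym} that, for all $d$, $k$ and $t\ge1$,
\begin{subequations}\label{eq:new}
\begin{align}
\Ma_{d,k}(n;t)&\gtrsim\frac{S_{d,k}(n)}{(\omega n)^t},\label{eq:newa}\\
\Ms_{d,k}(n;t)&\gtrsim\frac1{t+1}\cdot\frac{S_{d,k}(n)}{(\omega n)^t}.\label{eq:news}
\end{align}
\end{subequations}
Replacing $w^*$ by $\omega$ gains a factor of about $2.618^t$, $1.621^t$ and $1.331^t$ for the constraints $(0,1)$, $(0,2)$ and $(1,3)$, respectively. The proofs of these bounds are short. For $t\le2$, no partition of the constant-weight spaces into codes gives more than \eqref{eq:newa} by averaging (Proposition~\ref{prop:barrier}).

Our principal result is that optimal codes are nevertheless larger. \emph{For every $(d,k)$ there is an $\varepsilon>0$ such that, for $t=1$, both bounds in \eqref{eq:new} can be multiplied by $1+\varepsilon$} (Theorems~\ref{thm:main} and~\ref{thm:sym}). The value of $\varepsilon$ that we obtain is very small, and we do not close the gap to the upper bounds in \eqref{eq:old}.

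Section~\ref{sec:space} describes the code space. Sections~\ref{sec:asym} and~\ref{sec:sym} treat asymmetric and symmetric shifts.

\subsection{Notation}

We write $a_n\gtrsim b_n$, or $b_n\lesssim a_n$, if $\liminf a_n/b_n\ge1$, and $a_n\sim b_n$ if $a_n/b_n\to1$. The $i$'th unit vector is $\e_i$. The letter $C$ stands for a positive constant that depends only on $d,k$ and may differ between occurrences.

\section{The Space of $(d,k)$-Constrained Sequences}
\label{sec:space}

\subsection{Representation by Markers}

Let $D\defeq k-d$. Call a binary word \emph{admissible} if it does not contain $D+1$ consecutive zeros. For $\x\in\bs{S}_{d,k}(n,W)$, the \emph{reduced word} $\tilde{\x}$ is obtained by deleting $d$ zeros from each block. It is admissible, and it has $W$ ones and $n-(d+1)W$ zeros. Put
\begin{equation*}
\mu\defeq\sum_{j=0}^{D}j\rho^{j+d+1}=\frac1{w^*}-(d+1),
\end{equation*}
so that $\omega=w^*\min\{1,\mu\}$. The \emph{markers} of a word are its ones if $\mu\ge1$, and its zeros if $\mu<1$. The latter case requires $D<\infty$, because for $D=\infty$ we have $\rho\ge\frac12$ and $\mu=\rho/(1-\rho)$. Let $\y(\x)$ be the increasing vector of the positions of the markers in $\tilde{\x}$.

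\begin{lemma}\label{lem:iso}
If $\x,\x'\in\bs{S}_{d,k}(n,W)$, then $\da(\x,\x')=\da(\y(\x),\y(\x'))$.
\end{lemma}
\begin{IEEEproof}
Reduction moves the $i$'th one by $di$ places in both strings, so it preserves distance. Let $q_i,q'_i$ be the positions of the $i$'th one in $\tilde{\x},\tilde{\x}'$, and let $H(c),H'(c)$ be the numbers of ones among their first $c$ symbols. Counting the pairs $(i,c)$ with $q'_i\le c<q_i$ in two ways gives
\begin{equation*}
\sum_i(q_i-q'_i)^+=\sum_c\big(H'(c)-H(c)\big)^+ .
\end{equation*}
The same identity holds for the positions of zeros, with $c-H(c)$ and $c-H'(c)$ in place of $H(c)$ and $H'(c)$. Passing from ones to zeros therefore only interchanges the two sums in the definition of $\da$.
\end{IEEEproof}
\vspace{2mm}

The \emph{pattern} of a strictly increasing vector $\y\in\Z^L$ is the word on the positions $y_1,y_1+1,\ldots,y_L$ that has a marker at each $y_i$ and the other symbol elsewhere. Let $X_L$ be the set of such vectors whose pattern is admissible. Explicitly, $X_L$ is defined by $1\le y_{i+1}-y_i\le D+1$ if the markers are ones, and by $y_{i+1}-y_i\ge1$ and $y_{i+D}-y_i\ge D+1$ if they are zeros. Hence $X_L$ is closed under coordinatewise minima and under \emph{translations}, which add the same integer to all coordinates. Any $L'$ consecutive coordinates of a vector in $X_L$ form a vector in $X_{L'}$.

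We regard $X_L$ as a graph in which vectors differing by some $\pm\e_i$ are adjacent. The index $i$ is \emph{movable} at $\z\in X_L$ if $\z+\e_i\in X_L$. The set of all such vectors $\z+\e_i$ is the \emph{star} of $\z$.

Put $b\defeq1$ if the markers are ones and $b\defeq D$ if they are zeros. A \emph{segment} is a set of $qb$ consecutive indices, $q\ge1$. It is \emph{tight} in $\y$ if the corresponding coordinates have the pattern $1^q$ in the first case, and $(0^D1)^{q-1}0^D$ in the second.

\begin{lemma}\label{lem:tight}
Let $I$ be a segment and $\y\in X_L$.
\begin{itemize}
\item[(a)] Whether $I$ is tight in $\y$ depends only on the coordinates at its first and last index.
\item[(b)] If $I$ is tight, no index of $I$ other than the last is movable.
\item[(c)] If $I$ is tight and $|I|>2b$, then deleting $b$ indices at each end leaves a tight segment.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
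The tight pattern is the unique shortest admissible pattern with $|I|$ markers, which gives (a). A marker other than the last, when moved to the right, either collides with the next marker or joins a run of $D$ zeros. This gives (b). Part (c) is clear.
\end{IEEEproof}

\subsection{Probabilistic Description and Asymptotics}

The \emph{mass} of a word $v$ with $n_1$ ones and $n_0$ zeros is $\nu(v)\defeq\rho^{(d+1)n_1+n_0}$. For a translation-invariant set $\E\subseteq X_L$, let $\nu(\E)$ be the total mass of its distinct patterns, and let $\E^{(r)}$ be the set of vectors at graph distance at most $r$ from $\E$.

Let $V$ be the infinite concatenation of independent blocks $0^j1$, $0\le j\le D$, chosen with probabilities $\nu(0^j1)=\rho^{j+d+1}$. Let $Y_1<Y_2<\cdots$ be the positions of its markers.

\begin{lemma}\label{lem:mass}
Let $\E\subseteq X_L$ be translation-invariant.
\begin{itemize}
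\item[(a)] For every $i\ge0$, conditionally on any values of $Y_1,\ldots,Y_i$, the probability that $(Y_{i+1},\ldots,Y_{i+L})\in\E$ lies between $\nu(\E)/C$ and $C\nu(\E)$.
\item[(b)] $\nu(\E^{(r)})\le CL^r\nu(\E)$ for $r=1,2,3$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Summing over the possible completions of the last block shows that $V$ begins with a given admissible word $v$ with probability between $\rho^{d+1}\nu(v)$ and $\nu(v)/(1-\rho)$. So if $vv'$ is admissible, then, given the prefix $v$, the continuation $v'$ has probability between $\nu(v')/C$ and $C\nu(v')$.

It suffices to prove (a) for a single pattern $u$. For the upper bound, condition also on $Y_{i+1}$ and let $v'$ be $u$ without its first symbol. For the lower bound, let $v$ be the prefix ending at $Y_i$ (empty if $i=0$). Take $v'=u$ if the markers are ones and $v'=1u$ if they are zeros. In both cases $vv'$ is admissible.

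For (b), a vector has at most $2L$ neighbors, and passing to a neighbor changes the mass of the pattern by a factor of at most $\rho^{-d-1}$.
\end{IEEEproof}
\vspace{2mm}

For $\x\in\bs{S}_{d,k}(n)$, the events ``$V$ begins with $\tilde{\x}$'' are disjoint, and each has probability $\rho^n$. Since $S_{d,k}(n)\rho^n$ tends to a positive limit \cite[Sec.~II-B]{kovacevic}, the fraction of strings $\x$ with any given property satisfies
\begin{equation}\label{eq:transfer}
\text{fraction}\le C\Pr\{V\text{ begins with }\tilde{\x}\text{ for such an }\x\}
\end{equation}
for large $n$.

By \cite[Lem.~2]{kovacevic}, all but $o(S_{d,k}(n))$ strings have weights in a range $|W-w^*n|=o(n)$. We call these weights \emph{typical}. For a typical weight the number of markers is
\begin{equation}\label{eq:m}
m=(\omega+o(1))n .
\end{equation}

\section{Codes Correcting Asymmetric Shifts}
\label{sec:asym}

\subsection{The Lattice Bound}

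The construction in \cite{kovacevic} applies a lattice to the positions of the ones. We apply the same lattice to the positions of the markers.

\begin{theorem}\label{thm:lattice}
For every $t\ge1$ and $0\le d<k\le\infty$, as $n\to\infty$,
\begin{equation*}
\Ma_{d,k}(n;t)\gtrsim\frac{S_{d,k}(n)}{(\omega n)^t}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
The Bose--Chowla construction \cite{bose} yields a sublattice of $\Z^m$ with minimum $\da$-distance greater than $t$ and index at most $(1+o(1))m^t$; see \cite[Lem.~6]{kovacevic}. For a typical weight $W$, classify the strings $\x\in\bs{S}_{d,k}(n,W)$ by the coset that contains $\y(\x)$. By Lemma~\ref{lem:iso}, each class is a code of minimum distance greater than $t$. Take the largest class for each typical $W$, form their union, and use \eqref{eq:m}.
\end{IEEEproof}
\vspace{2mm}

The gain over \eqref{eq:old} is $\mu^{-t}$ whenever $\mu<1$. Since $\mu$ is the mean of a strictly decreasing distribution on $\{0,\ldots,D\}$, we have $\mu<D/2$, so there is a gain whenever $k-d\le2$. There is also a gain for $d=0$ and every finite $k$. In that case $\rho>\frac12$, so $\rho^{j+1}>2^{-j-1}$ for all $j\le k$, and $\mu$ is smaller than $\sum_{j\ge0}j2^{-j-1}=1$. Table~\ref{tab} gives numerical values.

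\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\centering
\caption{The gain per shift, $w^*/\omega$, and the ratio of the upper to the lower bound for $t=1$ in \eqref{eq:old} and in Theorem~\ref{thm:lattice}.}
\label{tab}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(d,k)$ & $(0,1)$ & $(0,2)$ & $(0,3)$ & $(1,3)$ & $(0,\infty)$\\ \hline
$w^*$ & $0.724$ & $0.618$ & $0.566$ & $0.363$ & $0.5$\\ \hline
$\omega$ & $0.276$ & $0.382$ & $0.434$ & $0.273$ & $0.5$\\ \hline
$w^*/\omega$ & $2.618$ & $1.621$ & $1.306$ & $1.331$ & $1$\\ \hline
old ratio & $4.236$ & $2.611$ & $2.240$ & $2.389$ & $2$\\ \hline
new ratio & $1.618$ & $1.611$ & $1.715$ & $1.795$ & $2$\\ \hline
\end{tabular}
\end{table}

For $t\le2$ the number of classes used above cannot be reduced, whether or not they are cosets of a lattice.

\begin{proposition}\label{prop:barrier}
Let $t\in\{1,2\}$ and $W\sim w^*n$. The least number of codes of minimum $\da$-distance greater than $t$ that partition $\bs{S}_{d,k}(n,W)$ is $\sim(\omega n)^t$.
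\end{proposition}
\begin{IEEEproof}
The upper bound was shown in the preceding proof. For the lower bound, let $Z=n-(d+1)W$, so that $Z/W\to\mu<D/2$. We choose a reduced word $0^{j_1}1\cdots0^{j_W}1$ with $\sum_i j_i=Z$. If $Z\ge W$, take all $j_i$ between $1$ and $D-1$. If $Z<W$, take all $j_i\in\{0,1\}$, and when $D=1$ let no two consecutive $j_i$ equal $1$. These choices are possible for large $n$.

In the resulting string, at least $\min\{W,Z\}-1\sim\omega n$ ones can be shifted to the right without leaving the space, and as many can be shifted to the left. The strings obtained by one right-shift are at mutual distance $1$. Shifting the $i$'th one to the right and the $i'$'th to the left, with $|i-i'|\ge2$, gives at least $(1-o(1))(\omega n)^2$ strings at mutual distance at most $2$. In each case the strings must lie in different codes.
\end{IEEEproof}

\subsection{A Nonlinear Checksum}

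The obstruction in Proposition~\ref{prop:barrier} comes from strings in which nearly every marker can move. Such strings are rare, which suggests the following definition. An \emph{$(L,Q,\eta)$-scheme} consists of a map $f$ from $X_L$ to a set of size $Q$ and a translation-invariant \emph{exceptional set} $\E\subseteq X_L$, such that $\nu(\E)\le\eta$ and $f$ is injective on the star of every $\z\in X_L\setminus\E$.

The linear checksum $\sum_i iy_i \bmod L$ gives an $(L,L,0)$-scheme. We first save a single check value, at the price of a very small exceptional set. In Section~\ref{sec:amplify} this saving is converted into a constant factor.

The idea is as follows. A linear checksum $\sum_i y_ih_i$ reserves a label $h_i$ for every marker, but the labels inside a tight segment are idle. A few markers, called guests, will have no labels of their own and will borrow idle ones. A move that creates or destroys a tight segment then changes the labels of some guests, which disturbs its own effect on the checksum. We arrange for the disturbed values to be idle labels as well.

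\begin{lemma}\label{lem:seed}
There are arbitrarily large $L$ for which an $(L,L-1,L^{-50})$-scheme exists.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: Layout.}
Let $K$ be a large power of two, and let $\theta=2^{-\Theta(K)}$ be the mass of the tight pattern with $(6K+6)b$ markers. Put
\begin{equation*}
\Lambda\defeq2K^2+1,\qquad N\defeq\lceil\sqrt K/\theta\rceil .
\end{equation*}
Let $\Gamma$ be the smallest group of the form $\F_2^r$ with at least $2K^2(3\Lambda N+1)$ elements, and let $L\defeq|\Gamma|+1$. Then $L=2^{\Theta(K)}$.

Divide the first $\Lambda N(6K+6)b$ indices of $\{1,\ldots,L\}$ into $\Lambda$ consecutive \emph{windows}, each made up of $N$ consecutive \emph{cells} of $(6K+6)b$ indices. The last $\Lambda$ indices are the \emph{guests} $g_1,\ldots,g_\Lambda$, one for each window. For large $K$ they lie outside all cells. In a cell $a$, define segments
\begin{equation*}
I_{a,3}\supset I_{a,2}\supset I_{a,1}\supset I_{a,0},
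\end{equation*}
where $I_{a,3}$ is the whole cell and each subsequent segment is obtained by deleting $b$ indices at each end. For $\ell=1,2,3$, let the \emph{flag} $\tau_{a,\ell}(\y)$ be $1$ if $I_{a,\ell}$ is tight in $\y$ and $0$ otherwise. By Lemma~\ref{lem:tight}(c), $\tau_{a,3}\le\tau_{a,2}\le\tau_{a,1}$.

\emph{Step 2: Fixed labels.}
Choose a subgroup $P=A\oplus B\oplus\{0,\delta\}$ of $\Gamma$ with $|A|=|B|=K$ and $\delta\ne0$. Choose elements $\gamma_{a,\ell}$, for all cells $a$ and $\ell=1,2,3$, from pairwise different cosets of $P$, none of them $P$ itself. Put
\begin{align*}
U_{a,\ell}&\defeq\gamma_{a,\ell}+A+\{0,\delta\},\qquad \ell=1,2,\\
U_{a,3}&\defeq\gamma_{a,3}+B+\{0,\delta\}.
\end{align*}
There are $L-\Lambda=|\Gamma\setminus P|$ non-guest indices. Give them distinct labels $h_i\in\Gamma\setminus P$, subject to two rules:
\begin{itemize}
\item the first and last index of $I_{a,\ell}$, for $\ell=1,2,3$, receive $\gamma_{a,\ell}$ and $\gamma_{a,\ell}+\delta$, respectively;
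\item the other $6K-6$ elements of $U_{a,1}\cup U_{a,2}\cup U_{a,3}$ go to indices of $I_{a,0}$ other than its last.
\end{itemize}
This is possible because $|I_{a,0}|=6Kb$. Lemma~\ref{lem:tight}(b) gives the following property.
\begin{itemize}
\item[$(*)$] If $I_{a,0}$ is tight in $\z$, then no element of $U_{a,\ell}$ other than $\gamma_{a,\ell}$ and $\gamma_{a,\ell}+\delta$ is the label of an index movable at $\z$.
\end{itemize}

\emph{Step 3: The checksum.}
Write $A=\{0,\alpha_1,\ldots,\alpha_{K-1}\}$ and $B=\{\beta_1,\ldots,\beta_K\}$, and set $\alpha_s$ or $\beta_s$ equal to $0$ for all other subscripts. Call a window \emph{loose} if $\tau_{a,3}=0$ for all of its cells. Let $r_a(\y)$ be the number of cells $a'\le a$ in the window of $a$ with $\tau_{a',1}(\y)=1$. Let $s_j(\y)$ be the number of loose windows among the first $j$.

If window $j$ has a cell with $\tau_{a,2}(\y)=1$, put $o_j(\y)\defeq\gamma_{a,2}$ for the first such cell. Otherwise put $o_j(\y)\defeq\beta_{s_j(\y)}$. Note that $r_a$, $s_j$ and $o_j$ depend only on the flags. Define $f\colon X_L\to\Gamma$ by
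\begin{align}\label{eq:f}
f(\y)\defeq\sum_{i\text{ non-guest}}y_ih_i&+\sum_{j=1}^{\Lambda}y_{g_j}\big(o_j(\y)+\alpha_{K-1}\big)\nonumber\\
&+\sum_a\tau_{a,2}(\y)\,\alpha_{r_a(\y)} .
\end{align}
Let $\E$ consist of the vectors for which some window has at least $K-1$ cells with $\tau_{a,1}=1$, or more than $K$ windows are loose.

\emph{Step 4: Injectivity.}
Fix $\z\notin\E$. The \emph{sites} of window $j$ are the elements $\gamma_{a,2}$ for its cells with $\tau_{a,1}(\z)=1$, together with $\beta_{s_j(\z)}$ if the window is loose. The \emph{region} of a site $o$ is $o+A+\{0,\delta\}$. As at most $K$ windows are loose, the regions of all the sites of all the windows are pairwise disjoint. A region is either contained in $P$ or equal to some $U_{a,2}$ with $I_{a,0}$ tight. Therefore, by $(*)$, its elements other than $o$ and $o+\delta$ are not labels of movable indices.

For a movable index $i$, put $\sigma_i\defeq f(\z+\e_i)-f(\z)$. By Lemma~\ref{lem:tight}(a), the move from $\z$ to $\z+\e_i$ changes at most one flag. If it changes $\tau_{a,\ell}$, then $i$ is an end of $I_{a,\ell}$. In that case $I_{a,\ell-1}$ is tight at one of the two vectors, and hence at both, since it does not contain $i$. There are five cases.
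\begin{enumerate}
\item \emph{$i$ is not a guest and no flag changes.} Then $\sigma_i=h_i$.
\item \emph{$\tau_{a,1}$ changes.} The second sum in \eqref{eq:f} is unchanged and the third takes values in $A$. So $\sigma_i\in h_i+A\subset U_{a,1}$.
\item \emph{$\tau_{a,3}$ changes.} The third sum is unchanged, and each $o_j$ either is unchanged or moves within $B$. So $\sigma_i\in h_i+B\subset U_{a,3}$.
\item \emph{$i=g_j$.} No flag changes, so $\sigma_i=o_j(\z)+\alpha_{K-1}$. Here $o_j(\z)$ is a site of window $j$.
\item \emph{$\tau_{a,2}$ changes, with $a$ in window $j$.} No $r_{a'}$ or $s_{j'}$ changes, and $\tau_{a,1}(\z)=1$. The third sum changes by $\alpha_{r_a(\z)}$, where $1\le r_a(\z)\le K-2$. In the second sum only $o_j$ can change. If it does, one of its two values is $\gamma_{a,2}$. The other is either $\gamma_{a',2}$ for a cell $a'$ of this window with $\tau_{a',2}(\z)=1$, or $\beta_{s_j(\z)}$, and in the latter case the window is loose. Both values are thus sites of window $j$. Since $\Gamma$ has exponent $2$,
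\begin{equation*}
\sigma_i=o+\alpha_{r_a(\z)}+(h_i-\gamma_{a,2})
\end{equation*}
for a site $o$ of window $j$, where $h_i-\gamma_{a,2}\in\{0,\delta\}$.
\end{enumerate}

The values in case 1 are distinct. The cosets $h_i+A$ and $h_i+B$ arising in cases 2 and 3 are disjoint from each other and from all regions. By $(*)$, each contains the label of no movable index other than $i$. So the values in cases 2 and 3 coincide with no other value.

In cases 4 and 5, $\sigma_i$ lies in the region of a site $o$, and $\sigma_i-o$ has a nonzero $A$-component. Hence $\sigma_i$ differs from all values in case 1. It also determines $i$. Indeed, the region determines the window. The $A$-component either equals $\alpha_{K-1}$ and identifies the guest, or identifies the cell $a$ through $r_a(\z)$. In the latter case the $\delta$-component identifies the end of $I_{a,2}$. Thus $f$ is injective on the star of $\z$.

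\emph{Step 5: The exceptional set.}
Consider the random vector $(Y_1,\ldots,Y_L)$. By Lemma~\ref{lem:mass}(a), given all coordinates preceding the cell $a$, the event $\tau_{a,1}=1$ has probability at most $C\theta$, and the event $\tau_{a,3}=1$ has probability at least $\theta/C$. A union bound and another application of Lemma~\ref{lem:mass}(a) give
\begin{equation*}
\nu(\E)\le C\Lambda\frac{(CN\theta)^{K-1}}{(K-1)!}+C\Lambda^K\Big(1-\frac{\theta}{C}\Big)^{NK}.
\end{equation*}
Since $N\theta\sim\sqrt K$, this is $2^{-\Omega(K\log K)}$, which is less than $L^{-50}$ for large $K$. Finally, $|\Gamma|=L-1$.
\end{IEEEproof}

\subsection{Amplification and the Main Bound}
\label{sec:amplify}

Schemes can be combined by letting one checksum locate the block in which a move occurred and another identify the move within that block. This is the product construction of Phelps \cite{phelps}; a method of the same kind was used by Kabatiansky and Panchenko \cite{kabatiansky} to obtain asymptotically perfect codes in Hamming space. Applied directly, it lets the exceptional sets accumulate. We add a few spare check values, shared by all blocks, so that one exceptional block is tolerated.

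\begin{lemma}\label{lem:step}
Suppose that an $(L,Q,\eta)$-scheme exists with $L\le2Q$, and let $J=2^r-4$ with $r\ge3$. Then there exists a $\big(JL,\ (J+4)Q,\ CJ^2L^6\eta^2\big)$-scheme.
\end{lemma}
\begin{IEEEproof}
Let $f\colon X_L\to\Z_Q$ and $\E$ be the given scheme. Consider the groups
\begin{equation*}
G_0=\{0\}\times\Z_Q\ \subset\ G_1=\F_2^2\times\Z_Q\ \subset\ G=\F_2^r\times\Z_Q ,
\end{equation*}
and let $\lambda_1,\ldots,\lambda_J$ be the elements of $\F_2^r\setminus\F_2^2$. Since $|G_1\setminus G_0|=3Q\ge L$, the linear checksum provides a map $g\colon X_L\to G_1\setminus G_0$ that is injective on every star.

Let $\pi(\y)\in\{0,1\}$ be the parity of $\sum_iy_i$, and call $\y$ even or odd accordingly. Let $T$ consist of the even vectors of $\E^{(1)}$ and the odd vectors of $\E^{(2)}$. For $1\le j\le J$, define
\begin{equation*}
\Phi_j(\y)\defeq\begin{cases}g(\y),&\y\in T,\\ \big(\pi(\y)\lambda_j,\ f(\y)\big),&\y\notin T.\end{cases}
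\end{equation*}

Each $\Phi_j$ is injective on every star. Two members of the star that lie in $T$ are separated by $g$. If exactly one lies in $T$, then exactly one of the two values lies in $G_1\setminus G_0$. If neither lies in $T$, then the center of the star is not in $\E$, and they are separated by $f$.

Next consider an edge $\{\z,\z+\e_i\}$ of $X_L$. If its odd endpoint is outside $T$, then so is its even endpoint, and
\begin{equation}\label{eq:own}
\Phi_j(\z+\e_i)-\Phi_j(\z)\in(\lambda_j,0)+G_0 .
\end{equation}
If its odd endpoint is in $T$, then $\z\in\E^{(3)}$ and both values of $\Phi_j$ lie in $G_1$. Their difference then lies in $G_1$ too.

Split $\y\in X_{JL}$ into consecutive blocks $\y^{(1)},\ldots,\y^{(J)}\in X_L$, and put $F(\y)\defeq\sum_j\Phi_j(\y^{(j)})\in G$. Let $\E'$ be the set of vectors with at least two blocks in $\E^{(3)}$, and take $\z\notin\E'$. Two moves in the same block give different values of $F$, by the injectivity of $\Phi_j$. The $J$ cosets in \eqref{eq:own} and the subgroup $G_1$ are pairwise disjoint, and at most one block produces differences in $G_1$. Hence moves in different blocks also give different values.

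Finally, $|G|=(J+4)Q$, and Lemma~\ref{lem:mass} gives $\nu(\E')\le C\binom J2\big(CL^3\eta\big)^2$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every $0\le d<k\le\infty$ there is an $\varepsilon=\varepsilon(d,k)>0$ such that, as $n\to\infty$,
\begin{equation*}
\Ma_{d,k}(n;1)\gtrsim(1+\varepsilon)\frac{S_{d,k}(n)}{\omega n}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
We first construct a sequence of $(L_i,Q_i,\eta_i)$-schemes. Take a scheme from Lemma~\ref{lem:seed} whose length $L_0$ exceeds both $64$ and the constant in Lemma~\ref{lem:step}. Choose $r$ with $32L_0\le2^r<64L_0$, and apply Lemma~\ref{lem:step} successively with $J_i=2^{r+i}-4$, $i\ge0$. Since $\sum_i4/J_i\le16/2^r\le1/(2L_0)$, we have
\begin{equation}\label{eq:ratio}
\frac12\le\frac{Q_i}{L_i}=\Big(1-\frac1{L_0}\Big)\prod_{j<i}\Big(1+\frac4{J_j}\Big)\le e^{-1/(2L_0)} .
\end{equation}
In particular, the lemma applies at every step.

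From $J_i\le L_0^{i+2}$ we get $L_i\le L_0^{(i+1)(i+2)/2}$. Moreover, $\eta_{i+1}\le L_{i+1}^7\eta_i^2$. Writing $\eta_i=L_0^{-a_i}$, we obtain $a_{i+1}\ge2a_i-\frac72(i+2)(i+3)$, and therefore
\begin{equation*}
2^{-i}a_i\ge50-\frac74\sum_{j\ge0}\frac{(j+2)(j+3)}{2^j}=1 .
\end{equation*}
Thus $\eta_i\le L_0^{-2^i}$.

Given a large $n$, choose $i$ with $L_i\le\sqrt n<L_{i+1}$. Denote the $i$'th scheme by $f,\E$ and its parameters by $L,Q,\eta$, with $f$ taking values in $\Z_Q$. Then $Q\le\sqrt n$ and $n\eta\le L_{i+1}^2L_0^{-2^i}\to0$.

For a string $\x$ with $m$ markers, split $\y=\y(\x)$ into $J=\lfloor m/L\rfloor$ full blocks of length $L$, followed by at most two short blocks of length at most $Q$. This is possible since $L\le2Q$. Discard $\x$ if its weight is not typical or if one of its full blocks lies in $\E^{(1)}$. By Lemma~\ref{lem:mass}, the probability that one of the first $\lfloor n/L\rfloor$ blocks of $(Y_1,Y_2,\ldots)$ lies in $\E^{(1)}$ is at most $Cn\eta$. So, by \eqref{eq:transfer}, only $o(S_{d,k}(n))$ strings are discarded.

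Let $f_j=f$ if the $j$'th block is full. If it is short, let $f_j$ be the linear checksum modulo $Q$, which is injective on every star. Let $\Sigma_j$ be the sum of the coordinates in the $j$'th block $\y^{(j)}$. Classify the remaining strings of each weight according to
\begin{equation*}
\sum_jj\,\Sigma_j\bmod(J+3)\qquad\text{and}\qquad\sum_jf_j(\y^{(j)})\bmod Q .
\end{equation*}

We claim that each class has minimum distance greater than $1$. By Lemma~\ref{lem:iso}, two strings at distance $1$ have marker vectors $\y,\y'$ that differ by $\pm\e_l$ or by $\e_l-\e_{l'}$. The first checksum separates them unless the difference is $\e_l-\e_{l'}$ with $l,l'$ in the same block, say the $j$'th. In that case $\y^{(j)}$ and $\y'^{(j)}$ both lie in the star of their coordinatewise minimum $\z$. If the block is full, then $\z\notin\E$, because $\y^{(j)}\notin\E^{(1)}$. Hence the second checksum separates them, which proves the claim.

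By \eqref{eq:m} and \eqref{eq:ratio}, the number of classes for each weight is
\begin{equation*}
(J+3)Q\le\frac QL\,m+3Q\le\big(e^{-1/(2L_0)}+o(1)\big)\omega n .
\end{equation*}
The union of the largest classes, one for each weight, gives the theorem with $\varepsilon=1/(2L_0)$.
\end{IEEEproof}

\section{Codes Correcting Symmetric Shifts}
\label{sec:sym}

In \cite{kovacevic}, symmetric codes for $t\ge3$ are obtained from asymmetric ones by fixing the sum of the positions modulo $2t+1$. If the code need not be a lattice, one can instead keep two adjacent residues modulo $2t+2$. This is the argument behind Borden's comparison of binary asymmetric and symmetric codes \cite{borden, klove}.

\begin{lemma}\label{lem:borden}
For all $n$ and $t$, $\Ms_{d,k}(n;t)\ge\Ma_{d,k}(n;t)/(t+1)$.
\end{lemma}
\begin{IEEEproof}
Take a code of minimum $\da$-distance greater than $t$. Split it into $t+1$ parts, the $j$'th part ($0\le j\le t$) consisting of the codewords whose positions of ones sum to $2j$ or $2j+1$ modulo $2t+2$.

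Consider two distinct codewords of equal weight in the same part, and let $\Delta^+,\Delta^-$ be the two sums in the definition of $\da$. Then $\Delta^+-\Delta^-$ is congruent to $0$ or $\pm1$ modulo $2t+2$. If $|\Delta^+-\Delta^-|\le1$, then $\Delta^++\Delta^-\ge2(t+1)-1$. Otherwise $\Delta^++\Delta^-\ge|\Delta^+-\Delta^-|\ge2t+1$. So every part has minimum $\ds$-distance greater than $2t$, and we take the largest.
\end{IEEEproof}

\begin{theorem}\label{thm:sym}
For every $t\ge1$ and $0\le d<k\le\infty$, as $n\to\infty$,
\begin{equation*}
\Ms_{d,k}(n;t)\gtrsim\frac1{t+1}\cdot\frac{S_{d,k}(n)}{(\omega n)^t}.
\end{equation*}
Moreover, with the constant $\varepsilon>0$ of Theorem~\ref{thm:main},
\begin{equation*}
\Ms_{d,k}(n;1)\gtrsim(1+\varepsilon)\frac{S_{d,k}(n)}{2\omega n}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Combine Lemma~\ref{lem:borden} with Theorems~\ref{thm:lattice} and~\ref{thm:main}.
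\end{IEEEproof}
\vspace{2mm}

In the unconstrained case we have $S_{0,\infty}(n)=2^{n-1}$ and $\omega=\frac12$. Together with the upper bound in \eqref{eq:old}, the theorem gives
\begin{equation*}
(1+\varepsilon)\frac{2^{n-1}}{n}\lesssim\Ms_{0,\infty}(n;1)\lesssim\frac{2^n}{n}.
\end{equation*}
Optimal codes correcting one adjacent transposition are therefore larger, by a constant factor, than the $\sim2^{n-1}/n$ codewords guaranteed by lattices or by Hamming codes.

\section{Concluding Remarks}

The results above strictly improve both lower bounds in \eqref{eq:old} for every constraint when $t=1$, and for every $t$ when $\mu<1$. They also improve the symmetric bound for every constraint when $t\ge3$. When $\mu\ge1$, the asymmetric bound for $t\ge2$ is unchanged, and the symmetric bound for $t=2$ has the constant already implied by \cite{xiao}.

The exact asymptotics remain open even for $t=1$, where the main question is whether $\Ma_{d,k}(n;1)\sim S_{d,k}(n)/(pw^*n)$. The proof of Theorem~\ref{thm:main} shows that it would suffice to find, for each $\xi>0$, arbitrarily long $(L,Q,L^{-50})$-schemes with $\omega Q/L\le(1+\xi)pw^*$. (The lower bound $\frac12$ in \eqref{eq:ratio} is inessential, as more spare check values can be used.) This amounts to reusing the labels of almost all immovable markers, whereas Lemma~\ref{lem:seed} reuses only labels in long tight segments.

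Extending Theorem~\ref{thm:main} to $t\ge2$ also appears to need a new idea. The checksum \eqref{eq:f} relies on label sets that contain cosets of subgroups, and the Sidon sets used to correct multiple shifts have no such additive structure.

\end{document}
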